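\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ui}{\mathbf{U}^{\imath}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\pt}{\mathsf{pt}}
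\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\bGr}{\overline{\Gr}}

\begin{document}

\title[$\mathrm{i}$Quantum groups and Coulomb branches: a uniform proof]{A uniform proof of the Coulomb branch realization of shifted affine $\mathrm{i}$quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen, Su, Wang and Xiong attached to every signed quiver with involution a GKLO-type representation of a shifted affine $\mathrm{i}$quantum group, and showed that it factors through a quantized $K$-theoretic Coulomb branch algebra. We give a shorter proof of both statements in the same generality. One residue computation gives all the quadratic relations. One identity in the free algebra reduces all three Serre relations to the quadratic ones. The quasi-minuscule monopole formula is obtained from an Euler characteristic, without resolving the Schubert variety.
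\end{abstract}

\maketitle

\section{Introduction}

The quantized Coulomb branch algebra of Braverman, Finkelberg and Nakajima \cite{BFN18} embeds into an algebra of difference operators. For a quiver gauge theory, the simplest monopole classes become the generators of a shifted Yangian or a shifted quantum affine algebra \cite{BFN19,FT19}. Shen, Su, Wang and Xiong \cite{SSWX26} recently established the $K$-theoretic statement for signed quivers with involutions, where the gauge group has general linear, orthogonal and symplectic factors. Their main result says that explicit series $\hat B_i(u)$ and $\hat\Theta_i(u)$ define a homomorphism
\[
 \Psi:\Ui_\mu\otimes_\C K^F(\pt)\longrightarrow\widetilde{\calA_q}\otimes_{\C[q^{\pm1}]}\C(q)
\]
from a shifted affine $\mathrm{i}$quantum group to the Coulomb branch algebra, and it identifies the images of the generators with monopole classes.

The aim of this paper is a simpler proof of that result, stated below as Theorems~\ref{thm:gklo} and~\ref{thm:Coulomb}. The operators and the statements are those of \cite{SSWX26}, but no result of that paper is used. Our only inputs beyond elementary algebra are the BFN embedding and standard facts of equivariant $K$-theory, recalled in Section~\ref{sec:BFN}. There are three simplifications.

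\medskip
\noindent\textbf{Quasi-minuscule monopole operators.}
A symplectic vertex requires a monopole class supported on $\bGr_\lambda=\Gr_\lambda\sqcup\{e\}$. The difficulty is the contribution of the singular point $e$. In \cite{SSWX26} it is controlled by resolving $\bGr_\lambda$, extending the BFN bundle over the resolution, splitting a bundle equivariantly on $\mathbb P^1$, and localizing on $G/P_\lambda$. We observe instead that the sum of \emph{all} fixed-point contributions is an Euler characteristic, hence a Laurent polynomial. This gives the formula for every class extending the given one on the open orbit (Theorem~\ref{thm:mono}).

\medskip
\noindent\textbf{Currents and quadratic relations.}
At a vertex of any type we write
\[
 \hat B_i(u)=-\sum_a\delta(u/t_a)\Big(\Res_{u=t_a}Y_i(u)\frac{du}{u}\Big)D_a
\]
for one rational function $Y_i$. The two scalar terms of the symplectic current are simply two more poles. A single formula describes how $D_a$ acts on $Y_j$ (Lemma~\ref{lem:shift}), and one computation then gives all the quadratic relations. It replaces the four separate residue computations and the several exchange formulas in \cite[Appendices A--C]{SSWX26}.

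\medskip
\noindent\textbf{Serre relations.}
We multiply the Serre expression by the linear form
\[
 L=u_1+u_2-(q+q^{-1})v .
\]
In the free algebra, the product is a constant-coefficient combination of quadratic expressions multiplied by currents (Lemma~\ref{lem:linear}). At a point with monomial coordinates, $L$ vanishes only if $\{u_1,u_2\}=\{qv,q^{-1}v\}$, so $L$ is easy to cancel. The multiplier in \cite{SSWX26} is $(u_1-qv)(u_2-qv)$. Cancelling it takes a parity count, together with checks that certain poles of the Serre coefficients are removed by zeros of $\hat\Theta_i$. Neither is needed for $L$.

\medskip
\noindent\textbf{Context and related work.}
Checking current relations by delta functions and residues goes back to \cite{GKLO05,FT19}. The method was applied to affine $\mathrm{i}$quantum groups in \cite{LP26,LWW26}, and the cohomological Coulomb branches were treated in \cite{SSX26,SSX26b,Wan26}. From \cite{SSWX26} we take the device of treating scalar terms as extra indices, and the plan of multiplying a Serre relation by a polynomial and then cancelling it. The link between Serre relations and the ``wheel'' $\{u_1,u_2\}=\{qv,q^{-1}v\}$ is well known; see for instance \cite{FJMM13}. Identities of the same kind as Lemma~\ref{lem:linear} occur in \cite{NW26}. We claim no novelty for that elementary identity, only for its use on the inhomogeneous relations.

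Appel, Li, Prze\'zdziecki and Vlaar \cite{ALPV26} construct $\mathrm{i}$GKLO-type representations by pulling back ordinary GKLO representations, using a Drinfeld coaction. This explains the shape of such formulas. It takes as input both the GKLO theorem of \cite{FT19} and a verification of all defining relations for the coaction, neither of which is used here.

Operators of the form $\sum m_\nu(D_\nu-1)$ appear in Macdonald's work \cite{Mac00}, and as monopole operators in \cite[Theorem~A.13]{BFN19} and \cite{SSX26b}. Our proof of Theorem~\ref{thm:mono} amounts to applying the operator to the constant function $1$. The underlying action of the Coulomb branch algebra on the $K$-theory of a point is known; see \cite[Appendix~A]{Kly26}. The idea that polynomiality constrains lower-order monopole terms appears in \cite{DFPY18}.

Section~\ref{sec:Coulomb} proves the monopole formula. Section~\ref{sec:quiver} defines the operators and places them in the Coulomb branch algebra. Section~\ref{sec:gklo} states and proves the main theorems, using the relations verified in Appendices~\ref{app:quad} and~\ref{app:serre}.

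\section{Monopole operators in cotangent type}\label{sec:Coulomb}

\subsection{The BFN algebra and its embedding}\label{sec:BFN}
Let $G$ be a connected reductive group with maximal torus $T$ and Weyl group $W$. Let $F$ be a reductive flavor group and $\bfN$ a representation of $G\times F$. Put $\calO=\C[[z]]$. Over the affine Grassmannian $\Gr_G$ we have the spaces
\[
 \calT=\{(gG_\calO,n):n\in g\bfN_\calO\}\ \supset\
 \calR=\{(gG_\calO,n):n\in g\bfN_\calO\cap\bfN_\calO\}.
\]
For a dominant cocharacter $\lambda$, the subscripts $\lambda$ and $\leq\!\lambda$ denote restriction to the orbit $\Gr_\lambda$ and to its projective closure $\bGr_\lambda$. The torus $\widetilde\C_q^\times$ acts on $z$ with weight $q^2$ and on $\bfN$ with weight $q$. Write $\bbG=G\times F\times\widetilde\C_q^\times$. The Coulomb branch algebra is the complexified $K$-homology
\[
 \calA_q=K^{(G_\calO\times F_\calO)\rtimes\widetilde\C_q^\times}(\calR)
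\]
with its convolution product.

Let $\calD_q(T)$ be generated by $\C[T][q^{\pm1}]$ and commuting shifts $D_\nu$, $\nu\in X_*(T)$, with $D_\nu D_{\nu'}=D_{\nu+\nu'}$ and $D_\nu e^\eta=q^{2\langle\nu,\eta\rangle}e^\eta D_\nu$. The elements $1-q^me^\alpha$ ($\alpha$ a root) and $1-q^m$ ($m\ne0$) are inverted. By \cite[Section~5]{BFN18}, and \cite[Section~8]{FT19} in $K$-theory, there is an injective algebra homomorphism
\[
 \Phi=z^*\circ(\iota_*)^{-1}:\calA_q\hookrightarrow K^F(\pt)\otimes\calD_q(T),
\]
which is the identity on $K^\bbG(\pt)$. It is computed as follows. Given a class $c$ on $\calR_{\leq\lambda}$, push it forward to the vector bundle $\calT_{\leq\lambda}$ and pull it back along the zero section. This gives $z^*c\in K^\bbG(\bGr_\lambda)$. By the localization theorem \cite{Tho92}, this class is a combination of the torus fixed points $z^\nu$ with rational coefficients, and
\begin{equation}\label{eq:Phi}
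 z^*c=\sum_\nu c_\nu[\calO_{z^\nu}],\qquad \Phi(c)=\sum_\nu c_\nu D_\nu .
\end{equation}
(The order of the two steps is immaterial, since $z^*$ commutes with pushforward from the fixed points.)

Write $\Eu(E)=\prod_\xi(1-\xi^{-1})$, the product being over the weights of $E$. Over $\Gr_\lambda$, the space $\calR_\lambda$ is a subbundle of $\calT_\lambda$ of finite corank. For $\nu\in W\lambda$, the fiber of the quotient and the tangent space at $z^\nu$ are
\begin{equation}\label{eq:weights}
 E_\nu=z^\nu\bfN_\calO/(z^\nu\bfN_\calO\cap\bfN_\calO),\qquad
 T_\nu\Gr_\lambda=\bigoplus_\alpha\ \bigoplus_{0\leq n<\langle\nu,\alpha\rangle}\mathfrak g_\alpha z^n .
\end{equation}
A weight $\xi$ of $\bfN$ contributes nothing to $\Eu(E_\nu)$ if $\langle\nu,\xi\rangle\geq0$, and contributes $1-q\xi^{-1}$ if $\langle\nu,\xi\rangle=-1$.

\subsection{Minuscule and quasi-minuscule classes}
If $\lambda$ is minuscule, then $\bGr_\lambda=\Gr_\lambda$. If $\lambda$ is quasi-minuscule, that is, the coroot of a highest root, then $\bGr_\lambda=\Gr_\lambda\sqcup\{e\}$ with $e=z^0$.

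A \emph{lift} of $f\in K^\bbG(\Gr_\lambda)$ is an equivariant class on $\calR_{\leq\lambda}$ whose restriction to $\calR_\lambda$ is $f[\calO_{\calR_\lambda}]$. Lifts exist, because restriction to an invariant open subset is surjective in equivariant $K$-homology \cite{Tho87}. In the minuscule case the only lift is $f[\calO_{\calR_\lambda}]$. In the quasi-minuscule case, the class $\tilde p_*(f[\calO_{\tilde\calR_{\leq\lambda}}])$ considered in \cite{SSWX26} is a lift, since it is the pushforward along a proper map $\tilde p$ that is an isomorphism over $\calR_\lambda$.

\begin{theorem}\label{thm:mono}
Let $c$ be any lift of $f$. For $\nu\in W\lambda$ put $m_\nu=f|_{z^\nu}\Eu(E_\nu)/\Eu(T_\nu\Gr_\lambda)$. If $\lambda$ is minuscule, then $\Phi(c)=\sum_{\nu\in W\lambda}m_\nu D_\nu$. If $\lambda$ is quasi-minuscule, then
\[
 \Phi(c)=\sum_{\nu\in W\lambda}m_\nu(D_\nu-1)+\chi(\bGr_\lambda,z^*c),
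 \qquad\text{where }\ \chi(\bGr_\lambda,z^*c)\in K^\bbG(\pt).
\]
\end{theorem}
\begin{proof}
On the smooth open set $\Gr_\lambda$ we have $z^*c=f\cdot\Eu(\calT_\lambda/\calR_\lambda)$. Restricting \eqref{eq:Phi} to $z^\nu$ therefore gives $c_\nu=m_\nu$ for $\nu\in W\lambda$. This settles the minuscule case. In the quasi-minuscule case the only other coefficient is $c_0$. Pushing \eqref{eq:Phi} forward to a point gives
\[
 c_0+\sum_{\nu\in W\lambda}m_\nu=\chi(\bGr_\lambda,z^*c).
\]
The right side lies in $K^\bbG(\pt)$ because $\bGr_\lambda$ is projective.
\end{proof}

The minuscule case is the usual formula of \cite[Appendix~A]{BFN19}. The quasi-minuscule case contains \cite[Theorem~2.2]{SSWX26}.

\section{The Coulomb branch of a signed quiver with involution}\label{sec:quiver}

\subsection{The gauge theory}
Let $Q$ be a finite quiver with no loops and at most one arrow between any two vertices. Let $n_{ij}\in\{0,1\}$ be the number of arrows $i\to j$, and let $c_{ij}=2\delta_{ij}-n_{ij}-n_{ji}$. Let $\tau$ be an involution reversing arrows, so that $n_{ij}=n_{\tau j,\tau i}$. Put $e_i=n_{i,\tau i}$. \emph{Two fixed vertices are never adjacent}, since $i\to j$ would then force $j\to i$.

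Choose a partition $Q_0=Q_0^+\sqcup\tau Q_0^+\sqcup Q_O\sqcup Q_S$, where $Q_O\sqcup Q_S=Q_0^\tau$ is the set of fixed vertices. Let $Q_1^\tau$ be the set of fixed arrows, and let $Q_1^+$ be a set of representatives of the other orbits of arrows. Choose nonzero spaces $V_i$ of dimension $v_i$, with $V_{\tau i}=V_i^*$ for $i\in Q_0^+$. We require $V_i$ to be orthogonal with $v_i\geq3$ for $i\in Q_O$, and symplectic for $i\in Q_S$. Choose framing spaces $W_i$ for $i\notin Q_0^\tau$ and $U_i$ for $i\in Q_0^\tau$, of dimension $m_i$ and with flavor weights $w_{i,b}$. Set
\begin{gather*}
 G=\prod_{i\in Q_0^+}\GL(V_i)\times\prod_{i\in Q_O}\SO(V_i)\times\prod_{i\in Q_S}\Sp(V_i),\qquad
 F=\prod_{i\notin Q_0^\tau}\GL(W_i)\times\prod_{i\in Q_0^\tau}\GL(U_i),\\
 \bfN=\bigoplus_{(i\to j)\in Q_1^+}\!\Hom(V_i,V_j)\oplus\bigoplus_{(i\to j)\in Q_1^\tau}\!\Lambda^2V_j
 \oplus\bigoplus_{i\notin Q_0^\tau}\Hom(V_i,W_i)\oplus\bigoplus_{i\in Q_0^\tau}U_i\otimes V_i .
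\end{gather*}
The signs in \cite[Section~3.1]{SSWX26} serve to exhibit this theory as a fixed locus. Only the triple $(G,F,\bfN)$ enters the theorems.

Number the weights $x_{i,1},\dots,x_{i,v_i}$ of $V_i$ so that $x_{\tau i,r}=x_{i,r}^{-1}$ at a nonfixed vertex and $x_{i,r'}=x_{i,r}^{-1}$ at a fixed vertex, where $r'=v_i+1-r$. Let $I_i=\{r:x_{i,r}\neq1\}$. For $r\in I_i$, let $\epsilon_{i,r}$ be the coordinate cocharacter with $\langle\epsilon_{i,r},x_{i,r}\rangle=1$, and let $D_{i,r}=D_{\epsilon_{i,r}}$. Thus $D_{i,r}x_{i,r}=q^2x_{i,r}D_{i,r}$.

At nonfixed vertices adjoin square roots $x_{i,r}^{1/2}=x_{\tau i,r}^{-1/2}$, with $D_{i,r}x_{i,r}^{1/2}=qx_{i,r}^{1/2}D_{i,r}$, and put $M_i=\prod_rx_{i,r}^{1/2}$. At fixed vertices put $M_i=1$. Let $\widetilde{\calD_q(T)}_{\mathrm{loc}}$ be $\calD_q(T)$ with these square roots adjoined and scalars extended to $\C(q)$. Set
\[
 R=K^\bbG(\pt)[M_i^{\pm1}:i\in Q_0].
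\]
This is the ring $K^{\widetilde G\times F\times\widetilde\C_q^\times}(\pt)$ of \cite{SSWX26}. Let $\widetilde{\calA_q}$ be the algebra of difference operators generated by $R$ and $\Phi(\calA_q)$.

All computations take place in $K\rtimes X_*(T)$, where $K$ is the field of rational functions in $q$, the $w_{i,b}$, the $x_{i,r}$ and the adjoined square roots. For a shift $D$ and $f\in K$ we write $D(f)=DfD^{-1}$.

\subsection{GKLO operators}
Put $\delta(u)=\sum_{n\in\mathbb Z}u^n$ and
\begin{gather*}
 V_i(y)=M_i^{-1}\prod_{r}(1-x_{i,r}/y),\qquad V_{i,r}(y)=\frac{V_i(y)}{1-x_{i,r}/y},\\
 A_i(y)=\prod_{b}(1-qy/w_{i,b})\prod_{j:\,i\to j}\hat V_j(qy),\qquad
 \hat V_j(y)=M_j\prod_r(1-y/x_{j,r})=(-y)^{v_j}V_j(y).
\end{gather*}
The type of the vertex enters through the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 &\kappa_i(y)&p_i(u)&d_i\\ \hline
 i\notin Q_0^\tau&(1-qy^2)^{-e_i}&(qu)^{e_i}(-qu^{-1})^{e_{\tau i}}(u-u^{-1})^{c_{i,\tau i}}&-2e_i\\
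 i\in Q_O&1-y^{-2}&-q(1-q^2u^2)(1-q^2u^{-2})&2\\
 i\in Q_S&(1-q^{-2}y^{-2})^{-1}&q(u-u^{-1})^{-2}&-2
\end{array}
\]

\begin{definition}[{\cite[Definition~3.7]{SSWX26}}]
With the second sum present only for $i\in Q_S$, set
\begin{align*}
 \hat B_i(u)&=\sum_{r\in I_i}\delta(qx_{i,r}u)\frac{\kappa_i(x_{i,r})A_i(x_{i,r})}{V_{i,r}(x_{i,r})}D_{i,r}
 +\sum_{\varepsilon=\pm1}\delta(\varepsilon u)\frac{A_i(\varepsilon q^{-1})}{2V_i(\varepsilon q^{-1})},\\
 \hat\Theta_i(u)&=(q-q^{-1})^2p_i(u)\frac{A_i(q^{-1}u^{-1})A_{\tau i}(q^{-1}u)}{V_i(q^{-1}u^{-1})V_{\tau i}(q^{-1}u)} .
\end{align*}
\end{definition}

Since $p_i(u)=p_{\tau i}(u^{-1})$, we have $\hat\Theta_i(u)=\hat\Theta_{\tau i}(u^{-1})$. Now introduce
\[
 Y_i(u)=\frac{\kappa_i(y)A_i(y)}{V_i(y)}\bigg|_{y=q^{-1}u^{-1}} .
\]
Let $\calJ_i$ consist of the indices $a=(i,r)$ with $r\in I_i$, for which we set $t_a=q^{-1}x_{i,r}^{-1}$ and $D_a=D_{i,r}$. If $i\in Q_S$, include also two \emph{scalar} indices, with $t_a=\pm1$ and $D_a=1$. The function $Y_i$ has at most a simple pole at each $t_a$. We have $1-x_{i,r}/y=1-u/t_a$, and for $i\in Q_S$ we have $\kappa_i(y)=(1-u^2)^{-1}$. Hence the definition of $\hat B_i$ reads, at every vertex,
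\begin{equation}\label{eq:B}
\begin{gathered}
 \hat B_i(u)=\sum_{a\in\calJ_i}\delta(u/t_a)X_a,\qquad X_a=\rho_aD_a,\\
 \rho_a=\big((1-u/t_a)Y_i(u)\big)\big|_{u=t_a}=-\Res_{u=t_a}Y_i(u)\frac{du}u .
\end{gathered}
\end{equation}
Its modes, defined by $\hat B_i(u)=\sum_s\hat B_{i,s}u^{-s}$, are $\hat B_{i,s}=\sum_at_a^s\rho_aD_a$.

Put $\ell_i=m_i-v_i+\sum_{j:\,i\to j}v_j+d_i$.

\begin{lemma}\label{lem:coeff}
The expansions of $Y_i$ at $0$ and $\infty$ have coefficients in $R$. The expansion of $\hat\Theta_i$ at $\infty$ has the form
\[
 k_{\tau i}\Big(u^{\ell_{\tau i}}+(q-q^{-1})\sum_{r>-\ell_{\tau i}}\hat\Theta_{i,r}u^{-r}\Big),
\]
with $k_{\tau i}\in(q-q^{-1})^2R^\times$ and $(q-q^{-1})\hat\Theta_{i,r}\in R$.
\end{lemma}
\begin{proof}
The functions $A_i$ and $V_i$, and the numerators and denominators of $\kappa_i$ and $p_i$, are Laurent polynomials over $R$ whose highest and lowest coefficients are units. It remains to find the degree of $\hat\Theta_i$ at $\infty$. The factor $p_i$ has degree $d_{\tau i}$. The numerator has degree $m_{\tau i}+\sum_{j:\,\tau i\to j}v_j$, and the denominator has degree $v_i=v_{\tau i}$.
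\end{proof}

\subsection{The currents as monopole operators}
The cocharacters $\epsilon_{i,r}$, $r\in I_i$, form one Weyl orbit. It is quasi-minuscule for $i\in Q_S$ and minuscule otherwise. Let $\calL_i$ be the equivariant line bundle on the corresponding orbit in $\Gr_G$ with weight $x_{i,r}$ at $z^{\epsilon_{i,r}}$. Put $\hat M_i=M_i\prod_{j:\,i\to j}M_j$.

\begin{prop}\label{prop:B}
For any lift $\mathsf c_{i,s}$ of $\calL_i^{-s}$, we have
\[
 \hat B_{i,s}=q^{-s}\hat M_i\,\Phi(\mathsf c_{i,s})+b_{i,s},
\]
where $b_{i,s}\in R$, and $b_{i,s}=0$ unless $i\in Q_S$.
\end{prop}
\begin{proof}
Let $a=(i,r)$, $x=x_{i,r}$ and $\nu=\epsilon_{i,r}$. The arrows $i\to j$ and $\tau j\to\tau i$ give Hom spaces with the same weights. So the weights of $\bfN$ that pair negatively with $\nu$ are the $w_{i,b}/x$ and the $x_{j,k}/x$ for $i\to j$, except that the exterior square omits $x_{\tau i,r}/x=x^{-2}$ when $e_i=1$. All these pairings equal $-1$.

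The roots that pair positively with $\nu$ are the $x/x_{i,k}$ with $k\neq r$, except that $k=r'$ is omitted for $i\in Q_O$. For $i\in Q_S$, the root $x^2$ has pairing $2$ and supplies the additional tangent weight $q^2x^2$.

The factor $\kappa_i$ records exactly these three exceptions, so \eqref{eq:weights} gives
\[
 \frac{\Eu(E_\nu)}{\Eu(T_\nu\Gr_\lambda)}=\frac{\kappa_i(x)A_i(x)}{\hat M_iV_{i,r}(x)},
 \qquad\text{and hence}\qquad q^{-s}\hat M_i\,m_\nu=t_a^s\rho_a .
\]
For $i\notin Q_S$, Theorem~\ref{thm:mono} finishes the proof. For $i\in Q_S$, the scalar indices have $D_a-1=0$, so the same theorem gives
\[
 b_{i,s}=\sum_{a\in\calJ_i}t_a^s\rho_a-q^{-s}\hat M_i\,\chi(\bGr_\lambda,z^*\mathsf c_{i,s}).
\]
Here the $t_a$ include all poles of $Y_i$ other than $0$ and $\infty$. By the residue theorem the sum equals $(\Res_0+\Res_\infty)\,u^sY_i(u)\,du/u$, which lies in $R$ by Lemma~\ref{lem:coeff}.
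\end{proof}

\section{The GKLO homomorphism and its factorization}\label{sec:gklo}

\subsection{Expansions}
For $f\in K(u)$, let $f^+$ and $f^-$ be its expansions at $u=\infty$ and $u=0$, and put $\partial f=f^+-f^-$. The operator $\partial$ kills Laurent polynomials and commutes with multiplication by them. Also $\partial(1-p/u)^{-1}=\delta(u/p)$. So if the poles $p\neq0,\infty$ of $f$ are simple and lie in $K$, partial fractions give
\begin{equation}\label{eq:partial}
 \partial f=\sum_p\delta(u/p)\Res_{u=p}f(u)\frac{du}u .
\end{equation}
The shifts act on $K$ by field automorphisms, so they are compatible with expansions and residues.

The relations involve the three rational functions
\begin{gather*}
 g_{ij}(u,v)=\frac{(q^{c_{ij}}u-v)(q^{c_{\tau i,j}}u^{-1}-v)}{(u-q^{c_{ij}}v)(u^{-1}-q^{c_{\tau i,j}}v)},\qquad
 h_2(u,v)=\frac{(u-u^{-1})v}{(u-qv)(u^{-1}-qv)},\\
 h_3(u,v)=\frac{(1+q^2)(u-u^{-1})u^{-1}}{(qv-u^{-1})(u^{-1}-q^2v^{-1})}=\frac{(1+q^2)(u-u^{-1})uv}{(q^2u-v)(1-quv)} .
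\end{gather*}
We always expand them in the first variable. The coefficients are Laurent polynomials in the second variable. Hence, for each of these functions $h$ and each $t\in K^\times$,
\begin{equation}\label{eq:subst}
 h^\pm(u,v)f^\pm(u)\,\delta(v/t)=\big(h(u,t)f(u)\big)^\pm\delta(v/t).
\end{equation}

\subsection{The current presentation}
Let $[2]=q+q^{-1}$, and let $\Sym$ denote the sum over the two orderings of $u_1,u_2$. Define
\begin{align*}
 \bbE_{ij}(u,v)&=\begin{cases}
 B_i(u)B_j(v)-B_j(v)B_i(u),&c_{ij}=0,\\
 (u-q^{c_{ij}}v)B_i(u)B_j(v)+(v-q^{c_{ij}}u)B_j(v)B_i(u),&c_{ij}\neq0,
 \end{cases}\\
 \bbS_{ij}&=\Sym\big(B_i(u_1)B_i(u_2)B_j(v)-[2]B_i(u_1)B_j(v)B_i(u_2)+B_j(v)B_i(u_1)B_i(u_2)\big),\\
 \gamma_i(u)&=\frac1{q-q^{-1}},\quad\frac{u-u^{-1}}{q^{-1}-q},\quad\frac{u-u^{-1}}{q^2-1}
 \qquad\text{for }c_{i,\tau i}=0,\ 2,\ -1\text{ respectively}.
\end{align*}
Let $\mu$ be the coweight with $\langle\mu,\alpha_i\rangle=\ell_i$.

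\begin{definition}[\cite{LWW26}; {\cite[Definition~4.3 and Remark~4.4]{SSWX26}}]
The $\C(q)$-algebra $\Ui_\mu$ is generated by $\mathbb K_i^{\pm1}$, $\Theta_{i,r}$ ($r>-\ell_{\tau i}$) and $B_{i,s}$ ($s\in\mathbb Z$). In terms of
\[
 \Theta_i(u)=\mathbb K_{\tau i}\Big(u^{\ell_{\tau i}}+(q-q^{-1})\sum_r\Theta_{i,r}u^{-r}\Big),\qquad B_i(u)=\sum_sB_{i,s}u^{-s},
\]
its relations are
\begin{gather}
 [\Theta_i(u),\Theta_j(v)]=0,\qquad \Theta_i(u)B_j(v)=g_{ij}^+(u,v)B_j(v)\Theta_i(u),\label{rel:Cartan}\\
 \bbE_{ij}(u,v)=\delta_{j,\tau i}\,\delta(uv)\gamma_i(u)\big(\Theta_i(u)-\Theta_{\tau i}(v)\big),\label{rel:quad}
\end{gather}
and, whenever $c_{ij}=-1$,
\begin{equation}\label{rel:Serre}
 \bbS_{ij}=\begin{cases}
 0,&\tau i\notin\{i,j\},\\
 \delta(u_1u_2)\big(h_2^+(u_1,v)\Theta_i(u_1)-h_2^-(u_1,v)\Theta_i(u_1^{-1})\big)B_j(v),&\tau i=i,\\
 \Sym\delta(u_2v)\big(h_3^+(u_2,u_1)\Theta_i(u_2)-h_3^-(u_2,u_1)\Theta_{\tau i}(u_2^{-1})\big)B_i(u_1),&\tau i=j.
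 \end{cases}
\end{equation}
\end{definition}

Relation \eqref{rel:quad} collects the five quadratic relations listed in those papers. For $c_{ij}=0$ and $j\ne\tau i$, their list also contains the multiple of \eqref{rel:quad} by $u-v$, which is redundant.

\subsection{The main theorems}
The following are Theorems~4.5 and~4.7 of \cite{SSWX26}.

\begin{theorem}\label{thm:gklo}
There is a unique $K^F(\pt)\otimes\C(q)$-algebra homomorphism
\[
 \psi:\Ui_\mu\otimes_\C K^F(\pt)\longrightarrow K^F(\pt)\otimes_\C\widetilde{\calD_q(T)}_{\mathrm{loc}}
\]
with $\mathbb K_i\mapsto k_i$, $\Theta_i(u)\mapsto\hat\Theta_i^+(u)$ and $B_i(u)\mapsto\hat B_i(u)$.
\end{theorem}

\begin{theorem}\label{thm:Coulomb}
The map $\psi$ factors through a unique homomorphism
\[
 \Psi:\Ui_\mu\otimes_\C K^F(\pt)\longrightarrow\widetilde{\calA_q}\otimes_{\C[q^{\pm1}]}\C(q).
\]
It satisfies $\Psi(\mathbb K_i)=k_i$ and $\Psi(\Theta_{i,r})=\hat\Theta_{i,r}$. For any lift $\mathsf c_{i,s}$ of $\calL_i^{-s}$, identified with its image under $\Phi$, we have
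\[
 \Psi(B_{i,s})=q^{-s}M_i\prod_{j:\,i\to j}M_j\cdot\mathsf c_{i,s}+b_{i,s},
\]
where $b_{i,s}\in R$, and $b_{i,s}=0$ unless $i\in Q_S$.
\end{theorem}

To recover the four formulas for $\Psi(B_{i,s})$ in \cite{SSWX26}, note that the tautological bundles there are $\mathcal Q_i=\calL_i$ for $i\in Q_0^+$ and $\mathcal S_{\tau i}=q^{-2}\calL_i^{-1}$ for $i\in\tau Q_0^+$. For $i\in Q_S$, take $\mathsf c_{i,s}=\tilde p_*(\calL_i^{-s}[\calO_{\tilde\calR_{\leq\epsilon_{i,1}}}])$.

\begin{proof}[Proof of Theorems~\ref{thm:gklo} and~\ref{thm:Coulomb}]
By Lemma~\ref{lem:coeff}, $\hat\Theta_i^+$ has the required form, with $k_{\tau i}$ invertible over $\C(q)$. By the same lemma and Proposition~\ref{prop:B}, the images of all generators lie in $\widetilde{\calA_q}\otimes\C(q)$ and are given by the stated formulas. This algebra is contained in the target of $\psi$, in which $K^F(\pt)$ is central. Appendix~\ref{app:quad} proves \eqref{rel:Cartan} and \eqref{rel:quad}, and Appendix~\ref{app:serre} proves \eqref{rel:Serre}. Uniqueness holds because the maps are prescribed on generators.
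\end{proof}

\appendix

\section{Cartan and quadratic relations}\label{app:quad}

From now on, a hat on an expression means that it is evaluated on the operators $\hat B_i$ and $\hat\Theta_i^+$.

\subsection{The shift formula}
Put
\begin{gather*}
 \zeta(y)=\frac{q(1-y)}{1-q^2y},\qquad \zeta_{ij}(y)=\zeta(y)^{\delta_{ij}}\zeta(q^{-1}y)^{-n_{ji}},\qquad
 C_{ij}(y)=\frac{q^{c_{ij}}-y}{1-q^{c_{ij}}y},\\
 \phi_{ij}(u,v)=\frac{\zeta_{ij}(v/u)}{\zeta_{\tau i,j}(uv)} .
\end{gather*}
Then
\begin{equation}\label{eq:zeta}
 \zeta_{\tau i,\tau j}=\zeta_{ji},\qquad \zeta_{ij}(y)=C_{ij}(y)\zeta_{ji}(y^{-1}),\qquad
 \phi_{ij}(u,v)=C_{ij}(v/u)\phi_{ji}(v,u).
\end{equation}
The first identity restates $n_{\tau j,\tau i}=n_{ij}$. The second follows from
\[
 \frac{\zeta(y)}{\zeta(y^{-1})}=\frac{q^2-y}{1-q^2y},\qquad
 \zeta(q^{-1}y)^{-1}=\frac{q^{-1}-y}{1-q^{-1}y},\qquad C_{ij}(y)C_{ij}(y^{-1})=1.
\]
The third follows from the first two.

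\begin{lemma}\label{lem:shift}
For all $i,j$ and all $a\in\calJ_i$, we have $D_a(Y_j(v))=\phi_{ij}(t_a,v)Y_j(v)$.
\end{lemma}
\begin{proof}
Put $N_k(v)=V_k(q^{-1}v^{-1})=M_k^{-1}\prod_r(1-qx_{k,r}v)$. We claim that
\[
 D_a(N_k(v))=\zeta(v/t_a)^{-\delta_{ki}}\,\zeta(t_av)^{\delta_{k,\tau i}}N_k(v).
\]
If $a$ is not scalar, $D_a$ turns the factor $1-v/t_a$ of $N_i$ into $1-q^2v/t_a$. It turns the factor $1-q^2t_av$ of $N_{\tau i}$ into $1-t_av$, and it multiplies $M_k^{-1}$ by $q^{\delta_{k,\tau i}-\delta_{ki}}$. This gives the claim. If $a$ is scalar, then $i=\tau i$ and $t_a=t_a^{-1}$, so both sides equal $N_k(v)$.

Up to a factor that does not involve the $x$'s, we have $Y_j(v)=N_j(v)^{-1}\prod_{k:\,j\to k}N_k(q^{-1}v)$. Applying the claim to each factor proves the lemma.
\end{proof}

\subsection{Relations \eqref{rel:Cartan}}
The coefficients of the $\hat\Theta_i$ lie in $K$, so they commute. Up to a factor that does not involve the $x$'s, $\hat\Theta_i(u)$ equals $Y_i(u)Y_{\tau i}(u^{-1})$. By \eqref{eq:zeta},
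\[
 \phi_{ji}(v,u)\phi_{j,\tau i}(v,u^{-1})
 =\frac{\zeta_{ji}(u/v)}{\zeta_{ij}(v/u)}\cdot\frac{\zeta_{j,\tau i}(u^{-1}v^{-1})}{\zeta_{\tau i,j}(uv)}
 =\frac1{C_{ij}(v/u)C_{\tau i,j}(uv)}=\frac1{g_{ij}(u,v)} .
\]
So Lemma~\ref{lem:shift} gives
\begin{equation}\label{eq:XTheta}
 X_b\,\hat\Theta_i(u)=g_{ij}(u,t_b)^{-1}\hat\Theta_i(u)\,X_b\qquad(b\in\calJ_j).
\end{equation}
Expanding at $u=\infty$ and using \eqref{eq:subst} proves \eqref{rel:Cartan}.

\subsection{Relation \eqref{rel:quad}}
Put $\Gamma_i=\gamma_i\hat\Theta_i$. Since $\hat\Theta_{\tau i}^+(u^{-1})=\hat\Theta_i^-(u)$, the relation to be proved is
\begin{equation}\label{eq:quadhat}
 \hat\bbE_{ij}(u,v)=\delta_{j,\tau i}\,\delta(uv)\,\partial\Gamma_i(u).
\end{equation}
Write $\bbE_{ij}=\alpha B_i(u)B_j(v)-\beta B_j(v)B_i(u)$. Here $(\alpha,\beta)$ is $(1,1)$ or $(u-q^{c_{ij}}v,\,q^{c_{ij}}u-v)$, and in both cases $\beta=C_{ij}(v/u)\alpha$. By \eqref{eq:B}, $\hat\bbE_{ij}$ is the sum over $a\in\calJ_i$ and $b\in\calJ_j$ of
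\begin{equation}\label{eq:pair}
 \alpha\,\delta\Big(\frac u{t_a}\Big)\delta\Big(\frac v{D_a(t_b)}\Big)X_aX_b
 -\beta\,\delta\Big(\frac u{D_b(t_a)}\Big)\delta\Big(\frac v{t_b}\Big)X_bX_a .
\end{equation}
Define the \emph{opposite} index $\bar a\in\calJ_{\tau i}$ as follows. For $a=(i,r)$ it is $(\tau i,r)$ at a nonfixed vertex and $(i,r')$ at a fixed vertex. For scalar $a$ it is $a$ itself. In all cases $D_{\bar a}=D_a^{-1}$ and $D_a(t_{\bar a})=t_a^{-1}$.

\smallskip
\noindent\emph{Pairs with $b\notin\{a,\bar a\}$.}
Here $D_a$ fixes $t_b$ and $D_b$ fixes $t_a$. The zeros and poles of the $\zeta_{kl}$ are powers of $q$. Neither $t_b/t_a$ nor $t_at_b$ is a power of $q$, unless $a$ and $b$ are scalar indices at distinct vertices. Such vertices are nonadjacent, so then $\phi_{ij}=\phi_{ji}=1$. Thus no singularity occurs, and Lemma~\ref{lem:shift} gives
\[
 X_aX_b=\phi_{ij}(t_a,t_b)\rho_a\rho_bD_aD_b,\qquad X_bX_a=\phi_{ji}(t_b,t_a)\rho_a\rho_bD_aD_b .
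\]
Since $\alpha\phi_{ij}(u,v)=\beta\phi_{ji}(v,u)$ by \eqref{eq:zeta}, the two terms of \eqref{eq:pair} cancel.

\smallskip
\noindent\emph{Pairs with $b=a\neq\bar a$.}
The first term is supported on $u=q^2v$, where $\alpha=0$. The second is supported on $v=q^2u$, where $\beta=0$.

\smallskip
\noindent\emph{Pairs with $b=\bar a$.}
These occur only for $j=\tau i$, so \eqref{eq:quadhat} is already proved for $j\neq\tau i$. For $j=\tau i$ we are left with
\begin{equation}\label{eq:left}
 \hat\bbE_{i,\tau i}=\delta(uv)\Big(\sum_{a\in\calJ_i}\alpha(u,u^{-1})\delta(u/t_a)X_aX_{\bar a}
 -\sum_{b\in\calJ_{\tau i}}\beta(u,u^{-1})\delta(ut_b)X_bX_{\bar b}\Big).
\end{equation}
Put $H_i(u)=(q-q^{-1})\zeta_{i,\tau i}(u^{-2})Y_i(u)Y_{\tau i}(u^{-1})$. We claim that $H_i$ has at most a simple pole at $t_a$, and that
\begin{equation}\label{eq:res}
 \Res_{u=t_a}H_i(u)\frac{du}u=\begin{cases}X_aX_{\bar a},&a\text{ not scalar},\\2X_aX_{\bar a},&a\text{ scalar}.\end{cases}
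\end{equation}
Suppose $a$ is not scalar. Then $Y_{\tau i}(v)$ and $\zeta_{i,\tau i}(v/t_a)$ are regular at $v=t_a^{-1}$. Also $\Res_{y=1}\zeta(y)^{-1}dy/y=q-q^{-1}$. So Lemma~\ref{lem:shift} gives
\[
 D_a(\rho_{\bar a})=-\Res_{v=t_a^{-1}}\frac{\zeta_{i,\tau i}(v/t_a)}{\zeta(t_av)}Y_{\tau i}(v)\frac{dv}v
 =-(q-q^{-1})\zeta_{i,\tau i}(t_a^{-2})Y_{\tau i}(t_a^{-1}).
\]
Multiplying by $\rho_a$ gives \eqref{eq:res}. Suppose $a$ is scalar. Then $1-u^{-2}=(1+t_a/u)(1-t_a/u)$, so $\zeta(u^{-2})Y_i(u^{-1})$ takes the value $2q\rho_a/(1-q^2)$ at $u=t_a$. The residue is therefore $2\rho_a^2$, as claimed.

Next we have
\begin{equation}\label{eq:Gamma}
 \Gamma_i(u)=\alpha(u,u^{-1})H_i(u)=\beta(u,u^{-1})H_{\tau i}(u^{-1}).
\end{equation}
The second equality is \eqref{eq:zeta}. The first says that in each row below, the last entry is the product of the two before it.
\[
\renewcommand{\arraystretch}{1.3}
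\begin{array}{c|c|c|c}
 &\alpha(u,u^{-1})\zeta_{i,\tau i}(u^{-2})&\kappa_i(q^{-1}u^{-1})\kappa_{\tau i}(q^{-1}u)&(q-q^{-1})\gamma_i(u)p_i(u)\\ \hline
 c_{i,\tau i}=0&1&1&1\\
 i\to\tau i&u-q^{-1}u^{-1}&(1-q^{-1}u^{-2})^{-1}&u\\
 \tau i\to i&q^{-1}u-u^{-1}&(1-q^{-1}u^2)^{-1}&-u^{-1}\\
 i\in Q_O&q(u-u^{-1})&\omega&q(u-u^{-1})\,\omega\\
 i\in Q_S&q(u-u^{-1})&-(u-u^{-1})^{-2}&-q(u-u^{-1})^{-1}
\end{array}
\]
Here $\omega=(1-q^2u^2)(1-q^2u^{-2})$.

The last column also locates the poles of $\Gamma_i$ other than $0$ and $\infty$. They are simple and lie among the $t_a$ ($a\in\calJ_i$) and the $t_b^{-1}$ ($b\in\calJ_{\tau i}$). (For odd orthogonal $V_i$, the poles $q^{\mp1}$ coming from the trivial weight are cancelled by $\omega$.) These points are distinct, except that $t_a=t_a^{-1}$ for scalar $a$.

By \eqref{eq:res} and \eqref{eq:Gamma}, the first sum in \eqref{eq:left} supplies the residues of $\Gamma_i\,du/u$ at the points $t_a$. The second supplies those at the points $t_b^{-1}$; its minus sign is absorbed by $dv/v=-du/u$ for $v=u^{-1}$. At a scalar index, each sum supplies half of the residue. Now \eqref{eq:partial} gives \eqref{eq:quadhat}.

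\section{Serre relations}\label{app:serre}

Fix $i,j$ with $c_{ij}=-1$, and put $L=u_1+u_2-[2]v$. Let $\hat Z$ be the right side of \eqref{rel:Serre}, evaluated on the operators. It is zero if $\tau i\notin\{i,j\}$. Otherwise, by \eqref{eq:subst},
\begin{equation}\label{eq:Z}
 \hat Z=\begin{cases}
 \sum_{b\in\calJ_j}\delta(u_1u_2)\delta(v/t_b)\,\partial\big(h_2(u_1,t_b)\hat\Theta_i(u_1)\big)X_b,&\tau i=i,\\[3pt]
 \Sym\sum_{a\in\calJ_i}\delta(u_2v)\delta(u_1/t_a)\,\partial\big(h_3(u_2,t_a)\hat\Theta_i(u_2)\big)X_a,&\tau i=j.
 \end{cases}
\end{equation}
We show that $L\hat\bbS_{ij}=L\hat Z$, and then cancel $L$.

\subsection{Multiplying by $L$}

\begin{lemma}\label{lem:linear}
In the free algebra on the modes of $B_i$ and $B_j$,
\begin{align*}
 L\,\bbS_{ij}={}&\bbE_{ii}(u_1,u_2)B_j(v)-q^{-2}B_j(v)\bbE_{ii}(u_1,u_2)\\
 &+[2]\Sym\big(qB_i(u_1)\bbE_{ij}(u_2,v)-\bbE_{ij}(u_2,v)B_i(u_1)\big).
\end{align*}
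\end{lemma}
\begin{proof}
Both sides are symmetric in $u_1,u_2$, so it suffices to compare three words. Their coefficients on the right side are
\begin{align*}
 B_i(u_1)B_i(u_2)B_j(v):&\qquad(u_1-q^2u_2)+q[2](u_2-q^{-1}v)=L,\\
 B_i(u_1)B_j(v)B_i(u_2):&\qquad q[2](v-q^{-1}u_2)-[2](u_1-q^{-1}v)=-[2]L,\\
 B_j(v)B_i(u_1)B_i(u_2):&\qquad-q^{-2}(u_1-q^2u_2)-[2](v-q^{-1}u_1)=L.\qedhere
\end{align*}
\end{proof}

Substitute \eqref{eq:quadhat} into the lemma, and move the remaining current to the right using \eqref{eq:XTheta}. If $\tau i\notin\{i,j\}$, then $\hat\bbE_{ii}=\hat\bbE_{ij}=0$ and we get zero. If $\tau i=i$, only $\hat\bbE_{ii}$ survives, and if $\tau i=j$, only $\hat\bbE_{ij}$ does. In these two cases $L\hat\bbS_{ij}$ is given by \eqref{eq:Z}, with $h_2(u,t)$ and $h_3(u,t)$ replaced respectively by
\begin{align*}
 \gamma_i(u)\big(1-q^{-2}g_{ij}(u,t)^{-1}\big)
 &=\frac{u-u^{-1}}{q^{-1}-q}\cdot\frac{(u-qt)(u^{-1}-qt)-(u-q^{-1}t)(u^{-1}-q^{-1}t)}{(u-qt)(u^{-1}-qt)}\\
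 &=(u+u^{-1}-[2]t)\,h_2(u,t),\\
 [2]\gamma_i(u)\big(q\,g_{ii}(u,t)^{-1}-1\big)
 &=[2]\,\frac{u-u^{-1}}{q^2-1}\cdot\frac{q(u-q^2t)(q-ut)-(q^2u-t)(1-qut)}{(q^2u-t)(1-qut)}\\
 &=(t+u-[2]u^{-1})\,h_3(u,t).
\end{align*}
Indeed, the two long numerators equal $(q^{-1}-q)t(u+u^{-1}-[2]t)$ and $q(q^2-1)ut(t+u-[2]u^{-1})$. The factors in front of $h_2$ and $h_3$ are the values of $L$ on the corresponding delta functions in \eqref{eq:Z}. Hence $L(\hat\bbS_{ij}-\hat Z)=0$ in all three cases.

\subsection{Cancelling $L$}
The ring $K[u_1^{\pm1},u_2^{\pm1},v^{\pm1}]$ acts on distributions by left multiplication. The distributions killed by some element of the form $1-PL$ form a subspace, because a product of two such elements has the same form. On this subspace $L$ is injective. By the Nullstellensatz, it therefore suffices to show that each term of $\hat\bbS_{ij}$ and of $\hat Z$ is killed by an ideal having no zero in common with $L$.

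By a \emph{monomial} we mean $\pm1$ times a product of integer powers of $q$ and the $x_{k,r}$. If $u_1,u_2,v$ are monomials, the equation $u_1+u_2=qv+q^{-1}v$ forces
\begin{equation}\label{eq:wheel}
 \{u_1,u_2\}=\{qv,q^{-1}v\}.
\end{equation}
The nonzero roots of the denominators of $\hat\Theta_i(u)$, $h_2(u,t_b)$ and $h_3(u,t_a)$ are visibly monomials. Moreover, $\partial f$ is killed by any denominator of $f$. We now exclude \eqref{eq:wheel} for each kind of term.

A term of $\hat\bbS_{ij}$ is a product of three delta functions and an operator. It is supported at a point with monomial coordinates, where $u_1/v$ is a power of $q$ times $t_a/t_b$ for some $a\in\calJ_i$ and $b\in\calJ_j$. The vertices $i$ and $j$ are distinct and not both fixed, so $t_a/t_b$ involves the $x$'s. Thus \eqref{eq:wheel} fails.

If $\tau i=i$, a term of $\hat Z$ is killed by $u_1u_2-1$, by $v-t_b$, and by a denominator in $u_1$. Their common zeros have monomial coordinates. There \eqref{eq:wheel} would give $t_b^2=u_1u_2=1$, which is impossible because $j$ is not fixed.

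If $\tau i=j$, a term of $\hat Z$ is killed, up to exchanging $u_1$ and $u_2$, by $u_2v-1$, by $u_1-t_a$, and by a denominator in $u_2$. Their common zeros again have monomial coordinates. There \eqref{eq:wheel} would give $v^2=q^{\pm1}$, which no monomial satisfies.

Therefore $\hat\bbS_{ij}=\hat Z$. This proves \eqref{rel:Serre} and completes the proof of Theorems~\ref{thm:gklo} and~\ref{thm:Coulomb}.

\end{document}
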